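\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{questions}{Questions}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\ra}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Generators of differential operators on $G/U$]
{On the generators of the algebra\\ of differential operators\\ on the basic affine space}
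\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}: Primary 16S32; Secondary 14L30, 20G05.
{\it Keywords and Phrases}: basic affine space, differential operator, Gelfand--Graev action, extremal weight, closed orbit.}

\begin{abstract}
For a simply connected complex semisimple group $G$, we determine which Gelfand--Graev transforms of the simple submodules of $\CC[G/U]$ generate the algebra of differential operators on $G/U$. In particular, the subalgebra of Levasseur and Stafford, generated by the functions and their Fourier transforms, is the whole algebra if and only if every simple factor of $G$ is ${\rm SL}_2$ or ${\rm SL}_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\neq\{e\}$ be a connected simply connected semisimple algebraic group over $\CC$, and let $U$ be a maximal unipotent subgroup of $G$. The algebra $\cO$ of regular functions on the basic affine space $X:=G/U$ contains every simple $G$-module exactly once. The algebra $\cD$ of global differential operators on $X$ therefore ties all these modules together, and its study goes back to Gelfand and Kirillov \cite{GK69}. On a smooth affine variety, differential operators are generated by functions and vector fields. The variety $X$ is only quasiaffine, and for it this fails unless $G$ is a product of copies of ${\rm SL}_2$ (see \cite[Sect.\,1]{LS06}). Further operators come from an action $w\mapsto F_w$ of the Weyl group $W$ on $\cD$, discovered by S.\,Gelfand and M.\,Graev (see \cite{BBP02}, \cite{GK22}). We call the commutative subalgebras $F_w(\cO)$ the {\it twists} of $\cO$. This paper is about which of them are needed to generate $\cD$.

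Consider first $G={\rm SL}_2$. Here $X=\CC^2\setminus\{0\}$ and $\cO=\CC[x,y]$, the algebra $\cD$ is the second Weyl algebra, and the nontrivial element $w_0$ of $W$ acts by the Fourier transform
\[
x\mapsto-\partial_y,\quad y\mapsto\partial_x,\quad \partial_x\mapsto y,\quad \partial_y\mapsto -x.
\]
So $\cD$ is generated by the two opposite twists $\cO$ and $F_{w_0}(\cO)=\CC[\partial_x,\partial_y]$. The same is true for ${\rm SL}_3$, where $\cD$ is a primitive quotient of the enveloping algebra of $\mathfrak{so}_8$ (see \cite{BF84}, \cite[Example\,2.8]{LS06}).

For arbitrary $G$, with $w_0$ the longest element of $W$, T.\,Levasseur and J.\,T.\,Stafford \cite[Sect.\,3]{LS06} introduced the subalgebra
\[
\cS:=\CC\langle\cO,\,F_{w_0}(\cO)\rangle\subseteq\cD .
\]
They showed that $\cS$ and $\cD$ become equal when the nonzero functions are inverted. They then proved that $\cD$ is generated by all $|W|$ twists together with the vector fields coming from the right action of a maximal torus \cite[Prop.\,1.1]{LS06}. A counterpart of the latter result for functions on $T^*X$, which also uses all the twists and the symbols of vector fields, is due to V.\,Ginzburg and S.\,Riche \cite[Sect.\,3.6]{GR15}. These results leave the following questions, which to our knowledge have not been answered.

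\begin{questions}\
\begin{enumerate}
\item[\rm(T)] Is $\cS=\cD$? If not, which twists, and how many, are needed to generate $\cD$?
\item[\rm(V)] Can the vector fields be removed from the list of generators?
\end{enumerate}
\end{questions}

We answer both, and we do so for individual simple submodules of the twists. Write $\cO=\bigoplus_\nu\cO_\nu$, where $\nu$ runs over the dominant weights and $\cO_\nu$ is the simple $G$-module on which the right action of the torus has weight $\nu$. Every element $\mu$ of the weight lattice $P$ has the form $w\nu$ with $\nu$ dominant, and the simple $G$-module
\begin{equation}\label{E}
\cE_\mu:=F_w(\cO_\nu)\subset\cD
\end{equation}
depends only on $\mu$. We call its elements the {\it extremal operators} of weight $\mu$. We call a subset $M\subseteq P$ {\it admissible} if
\begin{enumerate}
\item[(A1)] $M$ generates the group $P$;
\item[(A2)] for every nonempty subset $\Gamma$ of every base of the root system, there is $\mu\in M$ such that the numbers $\langle\mu,\alpha^\vee\rangle$, $\alpha\in\Gamma$, are nonnegative and not all zero.
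\end{enumerate}

Our main result, Theorem \ref{main}, says that {\it the spaces $\cE_\mu$, $\mu\in M$, generate $\cD$ if and only if $M$ is admissible}. It also says that adding the vector fields of $G$ and of the torus never turns a nongenerating family into a generating one. Thus Question (V) has an affirmative answer for every $G$.

The answer to Question (T) is almost always negative. By Theorem \ref{LS}, {\it $\cS=\cD$ if and only if every simple factor of $G$ is ${\rm SL}_2$ or ${\rm SL}_3$}. For any other simple group, $\cS$ has a one-dimensional module, whereas $\cD$ is a simple ring. Theorem \ref{number} deals with the least number of twists that generate $\cD$. It is $r$ in type ${\sf A}_r$, $r\geqslant2$; it is $2r-1$ in types ${\sf B}_r$, ${\sf C}_r$, ${\sf D}_r$ for large $r$; and in type ${\sf E}_8$ it lies between $206$ and $240$.

The necessity of (A1) and (A2) is proved in Section \ref{criterion}; the main work is in sufficiency. In Section \ref{with} we prove it with the vector fields added, by moving an infinitesimal character through the chambers in steps taken from $M$. In Section \ref{without} we remove the vector fields. For this we show that the symbols of the extremal operators define a closed embedding of $G$ in an affine space. This extends, in characteristic $0$, a theorem of V.\,L.\,Popov \cite[Thm.\,3]{Po15} conjectured by D.\,E.\,Flath and J.\,Towber \cite{FT92}. Section \ref{twists} treats the twists, and Section \ref{example} spells out the case of ${\rm SL}_n$.

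\vskip 3mm
\noindent{\it Notation and conventions.}
\vskip 1mm

Subalgebras contain $1$. A product of subspaces of an algebra means the linear span of the products of their elements. We put $\NN:=\{0,1,2,\ldots\}$.

We fix a maximal torus $T$ normalizing $U$ and denote by $\g$, $\ft$, $\mathfrak u$ the Lie algebras of $G$, $T$, $U$. The root system, the positive roots and the base determined by $U$ are $\Phi\supset\Phi_+\supseteq\Delta=\{\alpha_1,\ldots,\alpha_r\}$. The lattice $P\subset\ft^*$ is identified with the character group of $T$. We denote by $P_+$ the monoid of dominant weights and by $\varpi_1,\ldots,\varpi_r$ the fundamental weights, and we put $\rho:=\sum_i\varpi_i$. The space $P\otimes\mathbb R$ carries a $W$-invariant inner product. For $\lambda\in\ft^*$ and $\alpha\in\Phi$, we write
\[
\lambda_\alpha:=\langle\lambda,\alpha^\vee\rangle .
\]
For $\mu\in P$, let $V(\mu)$ be the simple $G$-module whose highest weight lies in $W\mu$, and let $v_\mu\in V(\mu)$ be a nonzero vector of weight $\mu$.

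The group $G\times T$ acts on $G$ and on $X$ by left and right translations. This makes $\CC[G]$, $\cO$, $\CC[T^*X]$ and $\cD$ rational $(G\times T)$-modules. For these modules and their submodules, a subscript $\mu\in P$ denotes the weight space of the second factor. Thus $\cO_\nu\cong V(\nu)^*$ if $\nu\in P_+$, and $\cO_\nu=0$ otherwise.

Differentiating the two actions, we obtain an embedding $\g\subset\cD_0$ and vector fields $\theta(h)\in\cD_0$, $h\in\ft$. We identify
\[
\cR:=\CC[\ft^*]={\rm Sym}\,\ft
\]
with the subalgebra of $\cD$ generated by $\theta(\ft)$, by means of $h\mapsto\theta(h)+\rho(h)$. For $p\in\cR$ and $\mu\in\ft^*$, put $p^\mu(\lambda):=p(\lambda+\mu)$. Then
\begin{equation}\label{shift}
p\,d=d\,p^\mu\quad\mbox{for all $p\in\cR$, $\mu\in P$, $d\in\cD_\mu$.}
\end{equation}
The maximal ideal of $\lambda\in\ft^*$ in $\cR$ is denoted by $\fm_\lambda$.

\section{Extremal operators}

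We use the following four known facts. In \cite{BBP02} and \cite{LS06} the labelling of weights differs from ours by the diagram automorphism $-w_0$, which does not change the formulas.

\begin{enumerate}
\item[(F1)] The automorphisms $F_w$ commute with $G$. Moreover, $F_w(\cD_\mu)=\cD_{w\mu}$, and $F_w(p)(\lambda)=p(w^{-1}\lambda)$ for $p\in\cR$. See \cite[Prop.\,3.1, Lemma\,3.3]{BBP02}, \cite[Prop.\,2.9]{LS06}.

\item[(F2)] For $\nu\in P_+$, there are bases $\{f_k\}$ of $\cO_\nu$ and $\{g_k\}$ of $\cO_{-w_0\nu}$ such that $\sum_kf_kF_{w_0}(g_k)$ is the element
\[
\lambda\mapsto\prod_{\alpha\in\Phi_+}\prod_{j=1}^{\nu_\alpha}(\lambda_\alpha-j)
\]
of $\cR$. See \cite[Prop.\,3.11]{BBP02}, \cite[Prop.\,2.9(4)]{LS06}.

\item[(F3)] For $\nu\in P_+$, the multiplication map
${\rm Sym}(\g\oplus\ft)\otimes\cO_\nu\to\CC[T^*X]_\nu$,
in which vector fields are replaced by their symbols, is surjective. See \cite[Prop.\,2.6]{Br93} and \cite[proof of Lemma\,3.6.2]{GR15}.

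\item[(F4)] The ring $\cD$ is simple, and $\cO$ is a simple $\cD$-module. See \cite[Prop.\,3.1]{LS06}.
\end{enumerate}

It is convenient to regard symbols as functions on $G\times\ft^*$. We have $T^*X=G\times^U\mathfrak u^\perp$, where $\mathfrak u^\perp\subset\g^*$ contains $\ft^*$ as the annihilator of all root spaces. The morphism $G\times\ft^*\to T^*X$, $(g,\xi)\mapsto[g,\xi]$, is dominant because $U\cdot\ft^*$ is dense in $\mathfrak u^\perp$. It is $(G\times T)$-equivariant for the trivial action on $\ft^*$. Let $\cD^{\leqslant n}$ be the space of operators of order at most $n$, and let $\cR^n\subset\cR$ be the space of forms of degree $n$. Pulling back principal symbols gives $(G\times T)$-homomorphisms
\[
\sigma_n\colon\cD^{\leqslant n}\to\CC[G]\otimes\cR^n,\qquad \ker\sigma_n=\cD^{\leqslant n-1}.
\]
They satisfy $\sigma_{n+n'}(dd')=\sigma_n(d)\sigma_{n'}(d')$. Also $\sigma_0(f)=f\otimes1$ for $f\in\cO$, and $\sigma_n(p)=1\otimes p$ for $p\in\cR^n$.

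By the Peter--Weyl theorem, the $G$-module $\CC[G]_\mu$ has finite multiplicities, and its only submodule isomorphic to $V(\mu)^*$ is
\begin{equation}\label{L}
\cL_\mu:=\{g\mapsto\ell(g\cdot v_\mu)\mid\ell\in V(\mu)^*\}.
\end{equation}
For $\nu\in P_+$ we have $\cL_\nu=\cO_\nu$.

\begin{lemma}\label{rank}
Let $V$ be a finite-dimensional $G$-module, let $\mu\in P$, and put $s:=\dim\Hom_G(V,\CC[G]_\mu)$. Then the right $\cR$-module $H:=\Hom_G(V,\cD_\mu)$ is finitely generated, and any $s+1$ of its elements are linearly dependent over $\cR$.
\end{lemma}

\begin{proof}
Filter $H$ by the subspaces $H^{\leqslant n}$ of maps with image in $\cD^{\leqslant n}$. The maps $\sigma_n$ embed the graded $\cR$-module ${\rm gr}\,H$ in the free module $\Hom_G(V,\CC[G]_\mu)\otimes\cR$. Hence ${\rm gr}\,H$ and $H$ are finitely generated, and $\dim H^{\leqslant n}\leqslant s\binom{n+r}{r}$. If some $H^{\leqslant a}$ contained $s+1$ independent elements, we would have $\dim H^{\leqslant n}\geqslant(s+1)\binom{n-a+r}{r}$, which is impossible for large $n$.
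\end{proof}

For $\mu\in P$, define the nonzero polynomial $\pi_\mu\in\cR$ by
\begin{equation}\label{pi}
\pi_\mu(\lambda):=\prod_{\alpha\in\Phi,\ \mu_\alpha>0}\ \prod_{j=1}^{\mu_\alpha}(\lambda_\alpha+j).
\end{equation}

\begin{lemma}\label{ext}
The space $\cE_\mu$ in \eqref{E} does not depend on the choice of $w$, and the following hold{\rm:}
\begin{enumerate}[\rm(i)]
\item every $G$-homomorphism $\cE_\mu\to\cD_\mu$ has the form $e\mapsto ep$ for a unique $p\in\cR$;
\item there are $n_\mu\in\NN$ and a nonzero $q_\mu\in\cR^{n_\mu}$ such that $\cE_\mu\subset\cD^{\leqslant n_\mu}$ and $\sigma_{n_\mu}(\cE_\mu)=\cL_\mu\otimes q_\mu$;
\item the algebra $\cD_0$ is generated by $\g$ and $\cR$, and $\cD_\mu=\cD_0\cE_\mu$;
\item if $\mu,\mu'\in wP_+$ for some $w\in W$, then $\cD_{\mu'}\cD_\mu=\cD_{\mu+\mu'}$;
\item there are elements $e_k\in\cE_\mu$ and $e'_k\in\cE_{-\mu}$ such that $\sum_ke'_ke_k=\pi_\mu$.
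\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in P_+$ and let $\phi\colon\cO_\nu\to\cD_\nu$ be a $G$-homomorphism with image in $\cD^{\leqslant n}$. By the uniqueness of \eqref{L} and Schur's lemma, there is $q\in\cR^n$ such that $\sigma_n(\phi(f))=f\otimes q$ for all $f$. Then $f\mapsto\phi(f)-fq$ has image in $\cD^{\leqslant n-1}$. By induction on $n$, we obtain $\phi(f)=fp$ for some $p\in\cR$. This $p$ is unique because $\cD$ is a domain.

If $w\nu=\nu$, this gives $F_w(f)=fp$ and $F_w^{-1}(f)=fp'$ for all $f\in\cO_\nu$. Then $pF_w(p')=1$, so $p$ is a constant and $F_w(\cO_\nu)=\cO_\nu$. Hence $\cE_\mu$ is well defined, and (i) follows from the dominant case by (F1).

To prove (ii), take the least $n_\mu$ with $\cE_\mu\subset\cD^{\leqslant n_\mu}$ and use the uniqueness of \eqref{L} and Schur's lemma again.

By (F3) and induction on the order, $\cD_\nu$ for $\nu\in P_+$ is generated by $\cO_\nu$ as a left module over the algebra generated by $\g$ and $\cR$. This proves (iii) for dominant $\mu$, and (F1) gives the general case. For dominant $\nu,\nu'$ we have $\cO_{\nu'}\cO_\nu=\cO_{\nu+\nu'}$, since the right-hand side is a simple module. So under the assumption of (iv) we have $\cE_{\mu'}\cE_\mu=\cE_{\mu+\mu'}$, and (iv) follows from (iii).

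Up to a sign, (F2) is (v) for $\mu=-\nu$. The general case follows from the equality $F_w(\pi_\mu)=\pi_{w\mu}$.
\end{proof}

We shall compare subalgebras of $\cD$ after specializing $\cR$. For $\lambda,\lambda'\in\ft^*$ with $\mu:=\lambda'-\lambda\in P$, put
\[
\cD(\lambda',\lambda):=\cD_\mu/\cD_\mu\fm_\lambda=\cD_\mu/\fm_{\lambda'}\cD_\mu ;
\]
the equality holds by \eqref{shift}. Multiplication in $\cD$ induces associative products $\cD(\lambda'',\lambda')\times\cD(\lambda',\lambda)\to\cD(\lambda'',\lambda)$. If $\cA$ is a $(G\times T)$-stable subalgebra of $\cD$, then $\cA(\lambda',\lambda)$ denotes the image of $\cA_\mu$ in $\cD(\lambda',\lambda)$.

\begin{lemma}\label{nak}
If $\cA(\lambda',\lambda)=\cD(\lambda',\lambda)$ whenever $\lambda'-\lambda\in P$, then $\cA\cR=\cD$.
\end{lemma}

\begin{proof}
Let $V$ be a simple $G$-module. By Lemma \ref{rank} and complete reducibility, the $\cR$-module $H:=\Hom_G(V,\cD_\mu/\cA_\mu\cR)$ is finitely generated. The assumption gives $H=H\fm_\lambda$ for every $\lambda$. So $H=0$ by Nakayama's lemma.
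\end{proof}

For $\lambda\in\ft^*$, put
\[
\Phi(\lambda):=\{\alpha\in\Phi\mid\mbox{$\lambda_\alpha$ is a positive integer}\}.
\]
We write $\lambda\preceq\xi$ if $\xi-\lambda\in P$ and $\Phi(\lambda)\subseteq\Phi(\xi)$. The next lemma is a form of the translation principle, cf.\;\cite{BG80}. The nonvanishing of the polynomials in (F2) is exploited in a similar way in \cite{BBP02}, \cite{LS06} and \cite{Ki24}.

\begin{lemma}\label{trans}
Let $\lambda\in\ft^*$.
\begin{enumerate}[\rm(i)]
\item There is $w\in W$ with $\Phi(\lambda)\subseteq w\Phi_+$. For every such $w$ and every $\xi\in\lambda+wP_+$, we have $\lambda\preceq\xi$. In particular, the set $\{\xi\mid\lambda\preceq\xi\}$ is Zariski dense in $\ft^*$.
\item If $\lambda\preceq\xi$, then $\pi_{\xi-\lambda}(\lambda)\neq0$ and, for every $\eta\in\lambda+P$,
\[
\cD(\eta,\lambda)=\cD(\eta,\xi)\cD(\xi,\lambda),\qquad
\cD(\lambda,\eta)=\cD(\lambda,\xi)\cD(\xi,\eta).
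\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the existence of $w$, take a closed Weyl chamber containing the real part of $\lambda$. The rest of (i) is immediate.

Let $\lambda\preceq\xi$ and $\mu:=\xi-\lambda$. If $\lambda_\alpha+j=0$ with $1\leqslant j\leqslant\mu_\alpha$, then $-\alpha\in\Phi(\lambda)$, while $\xi_\alpha=\mu_\alpha-j\geqslant0$ gives $-\alpha\notin\Phi(\xi)$. Hence $\pi_\mu(\lambda)\neq0$. By Lemma \ref{ext}(v), the identity of $\cD(\lambda,\lambda)$ then lies in $\cD(\lambda,\xi)\cD(\xi,\lambda)$. This implies both equalities in (ii).
\end{proof}

\section{The generation criterion}\label{criterion}

For $M\subseteq P$, let $\cA(M)$ be the subalgebra of $\cD$ generated by all $\cE_\mu$, $\mu\in M$. Let $\hA(M)$ be the subalgebra generated by $\cA(M)$, $\g$ and $\theta(\ft)$. By Lemma \ref{ext}(iii), the latter is generated by $\cD_0$ and all $\cD_\mu$, $\mu\in M$. Both subalgebras are $(G\times T)$-stable.

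For $w\in W$, let $\cO^{(w)}$ be the space $\cO$ with the $\cD$-module structure $d\cdot f:=F_w^{-1}(d)(f)$. These modules are simple by (F4), and in $\cO^{(w)}$ we have
\begin{equation}\label{act}
\cD_\mu\cdot\cO_\nu\subseteq\cO_{\nu+w^{-1}\mu}.
\end{equation}
By \cite[Thm.\,1.2]{LS06}, they are exactly the simple summands of the total cohomology of the structure sheaf of $X$; we shall not need this.

\begin{theorem}\label{main}
For every subset $M\subseteq P$, the following conditions are equivalent{\rm:}
\begin{enumerate}[\rm(a)]
\item $\cA(M)=\cD$;
\item $\hA(M)=\cD$;
\item $\cO^{(w)}$ is a simple $\cA(M)$-module for every $w\in W$;
\item $M$ is admissible.
\end{enumerate}
\end{theorem}

We begin by translating admissibility into the language of lattice paths. An {\it $M$-path} from $\xi_0$ to $\xi_s$ is a sequence $\xi_0,\ldots,\xi_s$ in $\ft^*$, $s\geqslant0$, such that $\xi_j-\xi_{j-1}\in M$ for all $j\geqslant 1$.

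\begin{lemma}\label{paths}
A set $M\subseteq P$ is admissible if and only if, for every $w\in W$ and all $\lambda,\lambda'\in wP_+$, there is an $M$-path from $\lambda$ to $\lambda'$ contained in $wP_+$. Every admissible set generates $P$ as a monoid.
\end{lemma}

\begin{proof}
1. Assume that the paths exist. Every weight is a difference of two dominant weights, so (A1) holds. Let $\varnothing\neq\Gamma\subseteq w\Delta$, and take an $M$-path in $wP_+$ from $0$ to $w\rho$. The first step at which it leaves the orthogonal complement of $\Gamma$ is a weight as required in (A2).

\vskip 1mm
2. From now on let $M$ be admissible. Then $-M$ and all $wM$ are admissible as well.

Let $Y$ be the set of end points of the $M$-paths in $P_+$ starting at $0$. Translating and concatenating paths shows that $Y$ is closed under addition. Choose $\nu\in Y$ for which $\Gamma:=\{\alpha\in\Delta\mid\nu_\alpha=0\}$ is minimal. Suppose that $\Gamma\neq\varnothing$, and take $\mu$ as in (A2). For large $k$, the weight $k\nu+\mu$ is dominant, hence lies in $Y$, and the simple roots orthogonal to it form a proper subset of $\Gamma$. This contradiction shows that $\nu$ is strictly dominant.

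The same argument for $-M$ yields a strictly dominant weight $\nu'$ and an $M$-path in $P_+$ from $\nu'$ to $0$.

\vskip 1mm
3. Applying step 2 to the sets $w^{-1}M$, we can pick an element of the monoid $\NN M$ in each open Weyl chamber. A nonzero vector of a closed chamber has positive inner product with every interior point of that chamber. So the elements picked lie in no closed half-space with $0$ on its boundary, and the rational cone they span is $P\otimes\mathbb Q$. Hence, for $\mu\in M$, we have $-k\mu\in\NN M$ for some $k\geqslant1$, and then $-\mu=-k\mu+(k-1)\mu\in\NN M$. Thus $\NN M$ is a group, and $\NN M=P$ by (A1).

\vskip 1mm
4. It suffices to construct the paths for $w=e$. Let $\lambda,\lambda'\in P_+$. For every $k\in\NN$, step 2 gives $M$-paths in $P_+$ from $\lambda$ to $\lambda+k\nu$ and from $\lambda'+k\nu'$ to $\lambda'$. By step 3, we can fix an $M$-path from $0$ to $\lambda'-\lambda$ and an $M$-path from $0$ to $\nu'-\nu$; they need not lie in $P_+$. Their translates join consecutive terms of the sequence
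\[
\lambda+k\nu,\quad\lambda'+k\nu,\quad\lambda'+(k-1)\nu+\nu',\quad\ldots,\quad\lambda'+k\nu'.
\]
Every simple coroot has value at least $k$ on every term. So for large $k$ all these translates lie in $P_+$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Clearly (a) implies (b) and (c). Each of (b) and (c) implies that all $\cO^{(w)}$ are simple $\hA(M)$-modules. Assume the latter, and fix $w\in W$ and $\nu\in P_+$. Let $Y$ be the set of end points of the $w^{-1}M$-paths in $P_+$ starting at $\nu$. By \eqref{act}, the space $\bigoplus_{\eta\in Y}\cO_\eta$ is a nonzero $\hA(M)$-submodule of $\cO^{(w)}$. Hence $Y=P_+$, and (d) holds by Lemma \ref{paths}.

It remains to show that (d) implies (a). This is done in two stages, Theorems \ref{hat} and \ref{nohat} below.
\end{proof}

\section{Generation with the vector fields}\label{with}

\begin{theorem}\label{hat}
If $M$ is admissible, then $\hA(M)=\cD$.
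\end{theorem}

\begin{proof}
1. Put $\hA:=\hA(M)$. For $\lambda'-\lambda\in P$, write
\[
\lambda\ra\lambda'\quad\mbox{if}\quad\hA(\lambda',\lambda)=\cD(\lambda',\lambda).
\]
Since $\cR\subset\hA$, Lemma \ref{nak} reduces the theorem to showing that this relation always holds. Lemmas \ref{ext}(iv) and \ref{trans}(ii) give two rules:
\begin{enumerate}
\item[(R1)] $\lambda\ra\lambda+k\mu$ for all $\mu\in M$ and $k\in\NN$.
\item[(R2)] Let $\lambda\ra\xi$ and $\xi\ra\lambda'$. Then $\lambda\ra\lambda'$ in each of the following three cases: $\lambda\preceq\xi$; $\lambda'\preceq\xi$; both $\xi-\lambda$ and $\lambda'-\xi$ lie in $wP_+$ for some $w$.
\end{enumerate}

Fix a coset $\Lambda=\lambda_0+P$ in $\ft^*$, and let $\Psi$ be the set of roots $\alpha$ such that $\alpha^\vee$ is integer-valued on $\Lambda$. By a {\it region} we mean a connected component of the complement in $P\otimes\mathbb R$ of the hyperplanes $\alpha^\perp$, $\alpha\in\Psi$. For a region $C$, put
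\[
\Psi_C:=\{\alpha\in\Psi\mid\mbox{$\alpha^\vee>0$ on $C$}\},\qquad
\Lambda_C:=\{\xi\in\Lambda\mid\Phi(\xi)=\Psi_C\}.
\]
The sets $\Psi_C$ are exactly the sets $\Psi\cap w\Phi_+$, $w\in W$. So by Lemma \ref{trans}(i), every $\lambda\in\Lambda$ satisfies $\Phi(\lambda)\subseteq\Psi_C$ for some $C$. If $x$ is a rational point of $C$, then
\begin{equation}\label{far}
\lambda_0+Nx\in\Lambda_C\quad\mbox{for all sufficiently large and divisible $N\in\NN$.}
\end{equation}

\vskip 1mm
2. We claim that
\begin{equation}\label{inside}
\mbox{if $\lambda\in\Lambda$, $\Phi(\lambda)\subseteq\Psi_C$ and $\xi\in\Lambda_C$, then $\lambda\ra\xi$ and $\xi\ra\lambda$.}
\end{equation}
Choose $w$ with $\Psi_C\subseteq w\Phi_+$. The sets $\lambda+wP_+$ and $\xi+wP_+$ have a common point. So by Lemma \ref{paths} their union contains an $M$-path from $\lambda$ to $\xi$ and an $M$-path from $\xi$ to $\lambda$. Since $\lambda\preceq\xi$, Lemma \ref{trans}(i) shows that $\lambda\preceq\zeta$ for every point $\zeta$ of this union.

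Let $\lambda=\zeta_0,\ldots,\zeta_s=\xi$ be the first path. We have $\zeta_j\ra\zeta_{j+1}$ by (R1). As $\lambda\preceq\zeta_j$, the first case of (R2) shows that $\lambda\ra\zeta_j$ implies $\lambda\ra\zeta_{j+1}$. Hence $\lambda\ra\xi$. Now let $\xi=\zeta_0,\ldots,\zeta_s=\lambda$ be the second path. By the second case of (R2), $\zeta_{j+1}\ra\lambda$ implies $\zeta_j\ra\lambda$. Hence $\xi\ra\lambda$, and \eqref{inside} is proved.

For regions $C,C'$, write $C\ra C'$ if $\xi\ra\xi'$ for at least one pair $\xi\in\Lambda_C$, $\xi'\in\Lambda_{C'}$. Then, for $\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{all}
\mbox{if $C\ra C'$, $\Phi(\lambda)\subseteq\Psi_C$ and $\Phi(\lambda')\subseteq\Psi_{C'}$, then $\lambda\ra\lambda'$.}
\end{equation}
Indeed, \eqref{inside} gives $\lambda\ra\xi\ra\xi'\ra\lambda'$, and (R2) applies twice because $\lambda\preceq\xi$ and $\lambda'\preceq\xi'$. So it remains to prove that $C\ra C'$ for any two regions. For $C=C'$ this is clear.

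\vskip 1mm
3. Let $C$ and $C'$ be adjacent along a wall $\alpha^\perp$, where $\alpha\in\Psi_{C'}$. By (A2) for $\Gamma=\{\alpha\}$, there is $\mu\in M$ with $\mu_\alpha>0$. Take a rational point $x$ in the relative interior of the common facet. For a small rational $\epsilon>0$, we have $x-\epsilon\mu\in C$ and $x+\epsilon\mu\in C'$. By \eqref{far}, there is $N$ such that $N\epsilon\in\NN$ and
\[
\xi:=\lambda_0+N(x-\epsilon\mu)\in\Lambda_C,\qquad \xi+2N\epsilon\mu\in\Lambda_{C'}.
\]
Now (R1) gives $C\ra C'$.

\vskip 1mm
4. Let $C\neq C'$ be arbitrary. Take a segment from a rational point of $C$ to a rational point of $C'$ that contains no point lying on two distinct hyperplanes $\alpha^\perp$, $\alpha\in\Psi$. It passes through regions $C=C_0,C_1,\ldots,C_s=C'$, in this order, and consecutive regions are adjacent. Choose a rational point $x_j\in C_j$ on the segment for each $j$, and then $N$ such that $\xi_j:=\lambda_0+Nx_j\in\Lambda_{C_j}$ for all $j$. By step 3 and \eqref{all}, we have $\xi_j\ra\xi_{j+1}$. All differences $\xi_j-\xi_i$ with $i<j$ are positive multiples of one vector, so they lie in one set $wP_+$. The third case of (R2) and induction on $j$ give $\xi_0\ra\xi_j$. Thus $C\ra C'$.
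\end{proof}

\section{Elimination of the vector fields}\label{without}

\begin{theorem}\label{nohat}
If $M$ is admissible, then $\cA(M)=\cD$.
\end{theorem}

Besides Theorem \ref{hat}, the proof uses two statements about commutative algebras. The first concerns the spaces \eqref{L}. For $M=\{\pm\varpi_1,\ldots,\pm\varpi_r\}$ it is contained in \cite[Thm.\,3]{Po15}, and as there we prove it by showing that an orbit map is a closed embedding.

\begin{theorem}\label{comm}
The spaces $\cL_\mu$, $\mu\in M$, generate the algebra $\CC[G]$ if and only if $M$ generates $P$ as a monoid.
\end{theorem}

\begin{proof}
The condition is necessary because $\CC[G]_\mu\neq0$ for all $\mu\in P$. Let it hold. Since the monoid $P$ is finitely generated, we may assume that $M$ is finite. Put
\[
v:=(v_\mu)_{\mu\in M}\in V:=\bigoplus_{\mu\in M}V(\mu).
\]
The algebra generated by the spaces $\cL_\mu$ is the image of the comorphism of $G\to V$, $g\mapsto g\cdot v$. It therefore suffices to show that this map is a closed embedding. In characteristic $0$, this means that the stabilizer $G_v$ is trivial and the orbit $G\cdot v$ is closed.

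The stabilizer of the line $\CC v_\mu$ is the parabolic subgroup containing $T$ whose roots are the $\alpha$ with $\mu_\alpha\geqslant0$. Let $Q$ be the intersection of these subgroups over $\mu\in M$. As $\NN M=P$, for every root $\alpha$ there is $\mu\in M$ with $\mu_\alpha<0$. So the identity component of $Q$ is $T$, and $Q$ normalizes $T$. The image of $Q$ in $W$ fixes every $\mu\in M$, whence $Q=T$. Thus $G_v$ is the common kernel in $T$ of the characters $\mu\in M$, which is trivial.

For closedness we argue as in \cite[Sect.\,1]{DK85}. Since $-\sum_{\mu\in M}\mu\in\NN M$, there are positive integers $a_\mu$ with $\sum_\mu a_\mu\mu=0$. Let $K$ be a maximal compact subgroup of $G$ containing the compact form of $T$. Choose a $K$-invariant Hermitian inner product on $V$ for which the summands are orthogonal and $(v_\mu,v_\mu)=a_\mu$. Distinct weight spaces are orthogonal, so $(xv,v)=0$ for every root vector $x$. For $h\in\ft$, we have $(hv,v)=\sum_\mu a_\mu\mu(h)=0$. Thus $(\g v,v)=0$, and by the Kempf--Ness theorem \cite{KN79} this implies that $G\cdot v$ is closed.
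\end{proof}

The second statement is elementary.

\begin{lemma}\label{lin}
Let $\cK'$ be a subalgebra of $\cR$ stable under the translations $p\mapsto p^\mu$, $\mu\in P$. Then $\cK'$ is generated by the linear forms it contains.
\end{lemma}

\begin{proof}
For $p\in\cK'$, the map $\xi\mapsto p^\xi$ is a polynomial map from $\ft^*$ to a finite-dimensional space, and it sends the dense subset $P$ into $\cK'$. So $\cK'$ is stable under all translations, hence under all partial derivatives.

Let $x=(x_i)$ be a basis of the space of linear forms in $\cK'$, and complete it by $y=(y_j)$ to a system of linear coordinates. Suppose that $\cK'\neq\CC[x]$, and take $p\in\cK'\setminus\CC[x]$ of least degree. All partial derivatives of $p$ lie in $\CC[x]$. The derivatives in $y$ show that $p=p_0(x)+\sum_{j\geqslant 1}y_jp_j(x)$. The derivatives in $x$ then show that the $p_j$, $j\geqslant 1$, are constants. So $p-p_0$ is a nonzero linear form in $y$ lying in $\cK'$, a contradiction.
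\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{nohat}}]
Put $\cA:=\cA(M)$. Being $(G\times T)$-stable, this algebra is stable under commutators with $\g$ and $\theta(\ft)$. Hence $\hA(M)=\cA\cD_0=\cD_0\cA$, and Theorem \ref{hat} gives
\begin{equation}\label{AD}
\cD_\mu=\cA_\mu\cD_0=\cD_0\cA_\mu\quad\mbox{for every $\mu\in P$.}
\end{equation}
Steps 1 and 2 below show that $\cA\cR=\cD$, and steps 3--5 show that $\cR\subset\cA$.

\vskip 1mm
1. We first find a nonzero $p\in\cR$ such that
\begin{equation}\label{gp}
\g\,p\subset\cA_0\cR .
\end{equation}
By Lemma \ref{paths} and Theorem \ref{comm}, the space $\CC[G]_0$ is the sum of the products $\cL_{\mu_1}\cdots\cL_{\mu_l}$ with $\mu_i\in M$ and $\sum_i\mu_i=0$. By complete reducibility, $\Hom_G(\g,\CC[G]_0)$ has a basis $\psi_1,\ldots,\psi_s$ such that the image of each $\psi_j$ lies in one such product. By Lemma \ref{ext}(ii), for $n=\sum_in_{\mu_i}$ we have
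\[
\sigma_n(\cE_{\mu_1}\cdots\cE_{\mu_l})=(\cL_{\mu_1}\cdots\cL_{\mu_l})\otimes q_{\mu_1}\cdots q_{\mu_l}.
\]
So there are $m_j\in\NN$, nonzero forms $u_j\in\cR^{m_j}$, and $G$-homomorphisms $\phi_j\colon\g\to\cA_0\cap\cD^{\leqslant m_j}$ with $\sigma_{m_j}\circ\phi_j=\psi_j\otimes u_j$.

The maps $\phi_1,\ldots,\phi_s$ are linearly independent over $\cR$. Indeed, given a nontrivial relation $\sum_j\phi_jp_j=0$, apply $\sigma_n$ with $n=\max\{m_j+\deg p_j\mid p_j\neq0\}$; the result contradicts the linear independence of the $\psi_j$. Let $\iota\colon\g\to\cD_0$ be the inclusion. By Lemma \ref{rank}, there is a nontrivial relation $\iota p=\sum_j\phi_jp_j$, and necessarily $p\neq0$. This proves \eqref{gp}.

\vskip 1mm
2. Let $\lambda'-\lambda\in P$. By Lemma \ref{trans}(i), there is $\xi$ with $\lambda\preceq\xi$ and $p(\xi)\neq0$. By \eqref{gp}, the subalgebra $\cA(\xi,\xi)$ of $\cD(\xi,\xi)$ contains the image of $\g$. So it equals $\cD(\xi,\xi)$ by Lemma \ref{ext}(iii). From Lemma \ref{trans}(ii) and \eqref{AD} we now obtain
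\[
\cD(\lambda',\lambda)=\cD(\lambda',\xi)\cD(\xi,\lambda)
=\cA(\lambda',\xi)\cD(\xi,\xi)\cA(\xi,\lambda)\subseteq\cA(\lambda',\lambda).
\]
Therefore, by Lemma \ref{nak},
\begin{equation}\label{AR}
\cA\cR=\cD .
\end{equation}

\vskip 1mm
3. Put $\cK:=\cA\cap\cR$ and $\cK^\mu:=\{b^\mu\mid b\in\cK\}$. We claim that for every $\mu\in P$ there is a nonzero multiple $c\in\cR$ of $\pi_\mu$ such that
\begin{equation}\label{cond}
c\,\cK^\mu\subseteq\cK .
\end{equation}
Moreover, given $\lambda$ with $\lambda\preceq\lambda+\mu$, one can choose $c$ with $c(\lambda)\neq0$.

Let $Q_\mu:=\{q\in\cR\mid\cE_\mu q\subset\cA\}$. Lemma \ref{ext}(i) identifies $\Hom_G(\cE_\mu,\cD_\mu)$ with $\cR$ and $\Hom_G(\cE_\mu,\cA_\mu)$ with $Q_\mu$. By \eqref{AR}, the multiplication map $\cA_\mu\otimes\cR\to\cD_\mu$ is surjective. Hence $Q_\mu\cR=\cR$, that is, the elements of $Q_\mu$ have no common zero. So for any $\lambda\in\ft^*$ we can pick $q\in Q_\mu$ and $q'\in Q_{-\mu}$ with $q(\lambda)\neq0$ and $q'(\lambda+\mu)\neq0$. For $b\in\cK$, Lemma \ref{ext}(v) and \eqref{shift} give
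\[
\sum_k(e'_kq')\,b\,(e_kq)=\pi_\mu\,(q')^\mu\,q\,b^\mu .
\]
The left-hand side lies in $\cA$ and the right-hand side in $\cR$. Thus \eqref{cond} holds for $c:=\pi_\mu(q')^\mu q$. If $\lambda\preceq\lambda+\mu$, then $c(\lambda)\neq0$ by Lemma \ref{trans}(ii).

\vskip 1mm
4. Next we show that $\cK$ contains a nonzero ideal of $\cR$. Let $\cK'$ be the algebra generated by all $\cK^\mu$, $\mu\in P$. By Lemma \ref{lin}, it is generated by linear forms. In particular, every divisor in $\cR$ of a nonzero element of $\cK'$ lies in $\cK'$. By \eqref{cond} for $\mu=\rho$, the algebra $\cK$ contains a nonzero multiple of $\pi_\rho$. By \eqref{pi}, this element is divisible by $\alpha_i^\vee+1$ for every $i$. Hence $\cK'=\cR$.

As $\cR$ is finitely generated, $\cR=\cK^{\mu_1}\cdots\cK^{\mu_l}$ for some $\mu_1,\ldots,\mu_l\in P$. Take nonzero $c_i$ with $c_i\cK^{\mu_i}\subseteq\cK$. Then $c_1\cdots c_l\,\cR\subseteq\cK$.

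\vskip 1mm
5. Let $I\neq0$ be the largest ideal of $\cR$ contained in $\cK$, and let $\lambda\in\ft^*$. By Lemma \ref{trans}(i), there are $b\in I$ and $\mu\in P$ with $\lambda\preceq\lambda+\mu$ and $b(\lambda+\mu)\neq0$. Take $c$ as in \eqref{cond} with $c(\lambda)\neq0$. The ideal $cb^\mu\cR=c\,(b\cR)^\mu$ is contained in $\cK$, hence in $I$, and $cb^\mu$ does not vanish at $\lambda$. Thus $I$ has no zeros in $\ft^*$, so $I=\cR$. This means that $\cR\subset\cA$, and \eqref{AR} gives $\cA=\cD$.
\end{proof}

The proof of Theorem \ref{main} is now complete. Since $P$ itself is admissible, we obtain the answer to Question (V).

\begin{corollary}\label{V}
The twists $F_w(\cO)$, $w\in W$, generate the algebra $\cD$.
\end{corollary}

For $\Gamma$ as in (A2), let $W_\Gamma$ be the group generated by the reflections in the roots from $\Gamma$. Call a weight {\it $\Gamma$-positive} if it has the property required in (A2). Since $\Gamma$ is a base of a root subsystem with Weyl group $W_\Gamma$,
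\begin{equation}\label{pos}
\mbox{if $\mu$ is not orthogonal to $\Gamma$, then $W_\Gamma\mu$ contains a $\Gamma$-positive weight.}
\end{equation}

\begin{corollary}\label{orbit}
Let $G$ be simple and $0\neq\mu\in P$. Then $W\mu$ satisfies {\rm(A2)}. Hence the spaces $\cE_{w\mu}$, $w\in W$, generate $\cD$ if and only if $W\mu$ generates the group $P$.
\end{corollary}

\begin{proof}
The orbit $W\mu$ spans $\ft^*$, so it contains a weight not orthogonal to $\Gamma$. Apply \eqref{pos} and Theorem \ref{main}.
\end{proof}

\section{The number of twists}\label{twists}

Let $\varnothing\neq\Sigma\subseteq W$. The twists $F_w(\cO)$, $w\in\Sigma$, generate the algebra $\cA(\Sigma P_+)$, where $\Sigma P_+:=\bigcup_{w\in\Sigma}wP_+$. This set always satisfies (A1). So by Theorem \ref{main}, these twists generate $\cD$ if and only if $\Sigma P_+$ satisfies (A2). Let $m(G)$ be the least cardinality of such a set $\Sigma$.

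Denote by $W_i$ the stabilizer of $\varpi_i$ in $W$, and put $N_i:=|W\varpi_i|$.

\begin{lemma}\label{cover}
If $W\neq\Sigma\cdot(W_1\cup\cdots\cup W_r)$, then $\hA(\Sigma P_+)$ has a one-dimensional module and is different from $\cD$.
\end{lemma}

\begin{proof}
Take $v\in W$ outside $\Sigma\cdot\bigcup_iW_i$. Let $\mu=w\nu$, where $w\in\Sigma$ and $0\neq\nu\in P_+$. If $v^{-1}\mu$ were dominant, then $w^{-1}v$ would fix $\nu$, and hence every $\varpi_i$ with $\nu_{\alpha_i}>0$. This contradicts the choice of $v$. So $\cO_{v^{-1}\mu}=0$, and by \eqref{act} the line $\cO_0$ is an $\hA(\Sigma P_+)$-submodule of the simple $\cD$-module $\cO^{(v)}$.
\end{proof}

In type $\sf A$ we need a fact about cutsets in the Boolean lattice (cf.\;\cite{BS96}, \cite{Ba15}); we include a proof. By an {\it initial set} of a linear ordering of an $n$-element set we mean the set of its first $i$ elements, where $0<i<n$. Two orderings are {\it disjoint} if they have no common initial set.

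\begin{lemma}\label{cut}
Given $k\leqslant\max(1,n-2)$ orderings of an $n$-element set, there is an ordering disjoint from each of them.
\end{lemma}

\begin{proof}
We use induction on $n$. An ordering is disjoint from its reverse, so we may assume that $2\leqslant k\leqslant n-2$.

Suppose that some element $x$ is last in one of the orderings and first in none. Discard that ordering and delete $x$ from the other $k-1$. By induction, there is an ordering $\tau$ disjoint from the resulting ones, and then $(x,\tau)$ is as required. If some element is first in one ordering and last in none, reverse all the orderings and argue in the same way.

Otherwise the set of first elements equals the set of last elements. As $k\leqslant n-2$, there are two elements $y,z$ outside this set. We may assume that $y$ precedes $z$ in at most $\lfloor k/2\rfloor$ of the orderings. Discard all other orderings and delete $y,z$ from these. Since $\lfloor k/2\rfloor\leqslant\max(1,n-4)$, there is an ordering $\tau$ disjoint from the resulting ones. Every initial set of $(y,\tau,z)$ contains $y$ but not $z$, so it is not initial for a discarded ordering. Neither $\{y\}$ nor the complement of $\{z\}$ is initial for any given ordering. The remaining initial sets are excluded by the choice of $\tau$.
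\end{proof}

\begin{theorem}\label{number}
Let $G$ be simple of rank $r\geqslant2$. Then
\begin{enumerate}[\rm(i)]
\item $\big(\sum_iN_i^{-1}\big)^{-1}<m(G)\leqslant\min_iN_i$;
\item $m(G)=r$ in type ${\sf A}_r$;
\item $m(G)\leqslant2r-1$ in types ${\sf B}_r$, ${\sf C}_r$, and in type ${\sf D}_r$ with $r\geqslant4$; equality holds for all sufficiently large $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $\Sigma$ is a set of representatives of $W/W_i$, then $\Sigma P_+$ contains $W\varpi_i$, and so satisfies (A2) by Corollary \ref{orbit}. On the other hand, Lemma \ref{cover} gives
\begin{equation}\label{low}
m(G)\geqslant|W|/|W_1\cup\cdots\cup W_r|.
\end{equation}
Since all $W_i$ contain $e$, we have $|\bigcup_iW_i|<\sum_i|W|/N_i$. This proves (i).

\vskip 1mm
2. Let $G$ be of classical type. In the standard coordinates, $\Omega:=W\varpi_1$ is $\{\ve_1,\ldots,\ve_{r+1}\}$ in type ${\sf A}_r$ and $\{\pm\ve_1,\ldots,\pm\ve_r\}$ otherwise. The weights $\ve_1$ and $\ve_1+\ve_2$ are dominant and nonzero. We show that $m(G)\leqslant|\Omega|-1$, which is the upper bound in (ii) and (iii).

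Fix $\mu_0\in\Omega$. For each $\mu\in\Omega\setminus\{\mu_0\}$, choose $w\in W$ with $w\ve_1=\mu$ and, if $\mu\neq-\mu_0$, with $w\ve_2=\mu_0$. Let $\Sigma$ be the set of chosen elements. Then $\Sigma P_+$ contains $\Omega\setminus\{\mu_0\}$ and all $\mu_0+\mu$ with $\mu\in\Omega$, $\mu\neq\pm\mu_0$.

Let $\Gamma$ be as in (A2). We may assume that $\Omega\setminus\{\mu_0\}$ contains no $\Gamma$-positive weight. By Corollary \ref{orbit} and \eqref{pos}, the weight $\mu_0$ is then $\Gamma$-positive, and every element of $\Omega$ not orthogonal to $\Gamma$ lies in $W_\Gamma\mu_0$. If some $\mu\in\Omega$ is orthogonal to $\Gamma$, then $\mu\neq\pm\mu_0$ and $\mu_0+\mu$ is $\Gamma$-positive. Otherwise $W_\Gamma$ is transitive on $\Omega$. In that case a vector orthogonal to $\Gamma$ has the same inner product with all elements of $\Omega$. These elements span the space and have sum $0$, so the vector is zero. Hence $\Gamma=v\Delta$ for some $v\in W$. Then $\mu_0=v\ve_1$, and $\mu_0+v\ve_2$ is $\Gamma$-positive. Thus $\Sigma P_+$ satisfies (A2).

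\vskip 1mm
3. In type ${\sf A}_r$, identify $w\in W$ with the ordering $w(1),\ldots,w(r+1)$. Then $v\in wW_i$ if and only if $v$ and $w$ have the same initial set of size $i$. By Lemma \ref{cut} with $n=r+1$, every $\Sigma$ with $|\Sigma|\leqslant r-1$ satisfies the assumption of Lemma \ref{cover}. This proves (ii).

\vskip 1mm
4. In types ${\sf B}_r$, ${\sf C}_r$, ${\sf D}_r$ with $r\geqslant 4$, we have $N_i=2^i\binom ri$ for $i\leqslant r-2$ and $N_i\geqslant2^{r-2}$ for $i\geqslant r-2$. So $\sum_{i\geqslant3}N_i^{-1}=O(r^{-3})$. The indices of $W_1$, $W_2$ and $W_1\cap W_2$ in $W$ are $2r$, $2r(r-1)$ and $4r(r-1)$. Hence
\[
\frac{|W_1\cup\cdots\cup W_r|}{|W|}\leqslant\frac1{2r}+\frac1{4r(r-1)}+O(r^{-3}).
\]
For large $r$, this is less than $\frac1{2r}+\frac1{2r(r-1)}=\frac1{2r-2}$. Now \eqref{low} gives $m(G)>2r-2$, which completes the proof of (iii).
\end{proof}

For the exceptional groups, Theorem \ref{number}(i) gives the following bounds:
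\[
\begin{array}{c|l|c}
\mbox{type}&N_1,\ldots,N_r&\mbox{bounds}\\ \hline
{\sf G}_2&6,\,6&4\leqslant m(G)\leqslant6\\
{\sf F}_4&24,\,96,\,96,\,24&10\leqslant m(G)\leqslant24\\
{\sf E}_6&27,\,72,\,216,\,720,\,216,\,27&11\leqslant m(G)\leqslant27\\
{\sf E}_7&126,\,576,\,2016,\,10080,\,4032,\,756,\,56&34\leqslant m(G)\leqslant56\\
{\sf E}_8&2160,\,17280,\,69120,\,483840,&206\leqslant m(G)\leqslant240\\
&241920,\,60480,\,6720,\,240&
\end{array}
\]

We can now settle the first part of Question (T).

\begin{theorem}\label{LS}
The following conditions on $G$ are equivalent{\rm:}
\begin{enumerate}[\rm(a)]
\item $\cS=\cD$;
\item $\cD$ is generated by $\cS$, $\g$ and $\theta(\ft)$;
\item every simple factor of $G$ is ${\rm SL}_2$ or ${\rm SL}_3$.
\end{enumerate}
If $G$ is simple and different from ${\rm SL}_2$ and ${\rm SL}_3$, then $\cS$ has a two-sided ideal of codimension $1$. In particular, $\cS$ is then not isomorphic to $\cD$.
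\end{theorem}

\begin{proof}
We have $\cS=\cA(M)$ for $M:=P_+\cup(-P_+)$. By Theorem \ref{main}, each of (a) and (b) is equivalent to (A2) for $M$.

First let $G$ be simple. If $|\Gamma|=1$, then one of the weights $\pm\rho$ is $\Gamma$-positive. This proves (A2) in type ${\sf A}_1$. In type ${\sf A}_2$ it remains to consider the six bases, and each of the six closed chambers contains one of the weights $\pm\varpi_1,\pm\varpi_2$. So (A2) holds here too.

For every other type, $\Sigma=\{e,w_0\}$ satisfies the assumption of Lemma \ref{cover}. In type ${\sf A}_r$, $r\geqslant3$, this is step 3 of the previous proof. Outside type $\sf A$, we have $N_i\geqslant2r$ for all $i$, so $|\bigcup_iW_i|<|W|/2$. Thus $\cS\neq\cD$, and the annihilator of the one-dimensional module is an ideal of codimension $1$ in $\cS$. By (F4), the algebra $\cD$ has no such ideal.

Now let $G$ be arbitrary. If (c) holds, choose a simple factor whose root system meets $\Gamma$. By the simple case, some dominant or antidominant weight of that factor is $\Gamma$-positive. If (c) fails, take a set $\Gamma$ violating (A2) for one simple factor. It violates (A2) for $G$ as well, because the elements of $M$ restrict to dominant or antidominant weights of that factor.
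\end{proof}

\section{An example}\label{example}

Let $G={\rm SL}_n$, $n\geqslant2$. Then $P$ is generated by $\ve_1,\ldots,\ve_n$ subject to the relation $\sum_i\ve_i=0$, and $\varpi_i=\ve_1+\cdots+\ve_i$.

The space $\cE_{\ve_i}$ has dimension $n$. Its elements map $\cO_\nu$ to $\cO_{\nu+\ve_i}$, that is, they add a box to the $i$th row of the Young diagram of $\nu$. They are algebraic counterparts of the fundamental Wigner operators of \cite{BL68}. By Corollary \ref{orbit}, the $n^2$-dimensional space
\[
\cE_{\ve_1}\oplus\cdots\oplus\cE_{\ve_n}
\]
generates $\cD$. No summand can be dropped, since $n-1$ of the weights $\ve_i$ do not generate $P$ as a monoid.

Now let $n=4$. The algebra $\cS$ is generated by the six spaces $\cE_{\pm\varpi_i}$. Let $v\in W$ be the ordering $2,4,1,3$, so that
\[
v\Delta=\{\ve_2-\ve_4,\ \ve_4-\ve_1,\ \ve_1-\ve_3\}.
\]
On the corresponding coroots, the weights $\varpi_1$, $\varpi_2$, $\varpi_3$ take the values
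\[
(0,-1,1),\qquad(1,-1,1),\qquad(1,-1,0).
\]
Each triple has entries of both signs, so (A2) fails for $\Gamma=v\Delta$. Accordingly, all six spaces $F_v^{-1}(\cE_{\pm\varpi_i})$ annihilate the constant function $1$, whereas $\cD\cdot1=\cO$. Three twists do suffice. By step 2 of the proof of Theorem \ref{number} with $\mu_0=\ve_4$, the algebra $\cD$ is generated by the twists $F_w(\cO)$ for the orderings
\[
(1,4,2,3),\qquad(2,4,1,3),\qquad(3,4,1,2).
\]

\end{document}
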